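\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title{General fibres of quasi-$F$-split fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

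\begin{document}

\begin{abstract}
We prove that the general fibres of a fibration from a normal quasi-$F$-split variety are reduced if $p>2$ and normal if $p>3$. If the total space is smooth and $p>7$, then they have only rational double points of type $A$ in codimension two. These bounds do not depend on the dimension, and all three are optimal. Moreover, we show that smooth general fibres lift modulo $p^2$ and satisfy Akizuki--Nakano vanishing. On the other hand, we construct in every characteristic a smooth quasi-$F$-split Fano variety with a Mori fibration whose general fibres are not log canonical.
\end{abstract}

\subjclass[2020]{14G17, 14D06, 13A35, 14J45}
\keywords{Quasi-$F$-split, General fibres, Imperfect fields, Positive characteristic}
\maketitle

\tableofcontents

\section{Introduction}

In characteristic $p>0$, every fibre of a fibration between smooth varieties can be non-normal, or even non-reduced. This does not happen when the total space is $F$-split and $p$ is odd, because the general fibres are then $F$-split \cite[Section 2]{GLP15}. In this paper, we determine what happens for quasi-$F$-split varieties, a larger class introduced by Yobuko \cite{Yob19}.

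\begin{theo}\label{A}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $\pi\colon X\to Y$ be a proper morphism of normal varieties over $k$ such that $\pi_*\MO_X=\MO_Y$. Assume that $X$ is quasi-$F$-split, and let $V$ be a general fibre of $\pi$. Then the following hold.
\begin{enumerate}
\item If $p>2$, then $V$ is reduced.
\item If $p>3$, then $V$ is normal.
\item If $p>7$ and $X$ is smooth in codimension two, then $V$ has only rational double points of type $A$ in codimension two.
\end{enumerate}
\end{theo}

We deduce this from the corresponding statement for varieties over imperfect fields (Theorem \ref{t-field}).

The problem arises from an example of Kawakami, Takamatsu, and Yoshikawa \cite{KTY22}. They showed that the Fano threefold
\[
\{t_1z_1^2+t_2z_2^2+t_3z_3^2=0\}\subset \P^2\times\P^2
\]
is quasi-$F$-split when $p=2$, although all the fibres of the first projection are double lines. Baudin \cite[Section 3]{Bau26} used an inseparable base change of this threefold to show that the theory of \cite{JLR26} does not carry over to the quasi-$F$-split setting as it stands. He asked whether such phenomena are restricted to low characteristic in a given dimension. For non-reduced and non-normal base changes, Theorem \ref{A} gives an affirmative answer, with bounds that are independent of the dimension.

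For fibres with trivial canonical bundle, positive results on base change were obtained in \cite{KTY22} and \cite{Bau26}. For Mori fibre spaces, Patakfalvi and Waldron \cite{PW22} proved normality of general fibres without any splitting assumption, when $p$ exceeds a bound growing with the relative dimension. Theorem \ref{A} has no assumption on the canonical divisor or the dimension.

\subsection{Optimality}

None of the bounds in Theorem \ref{A} can be lowered, even for smooth Fano varieties. Furthermore, no bound independent of the dimension forces the general fibres to be log canonical.

\begin{theo}\label{B}
Let $k$ be an algebraically closed field of characteristic $p>0$. In each of the following cases, there exist a smooth $2$-quasi-$F$-split Fano variety $X$ over $k$ and a Mori fibre space $X\to\P^N$ whose general fibre $V$ is as stated.
\begin{enumerate}
\item $p=2$, and $V$ is not reduced.
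\item $p=3$, and $V$ is not normal.
\item $p\in\{5,7\}$, and $V$ has a singular point of codimension two which is not of type $A$. If $p=7$, then $V$ is not log canonical at this point.
\item $p\geq 5$ is arbitrary, and $V$ is normal but not log canonical.
\end{enumerate}
\end{theo}

Case (1) is the example of \cite{KTY22}, and our construction generalises it. Since normal Gorenstein quasi-$F$-split singularities are log canonical \cite[Appendix]{STY26}, the fibres in (4) are not quasi-$F$-split.

\subsection{Applications}

Smooth quasi-$F$-split varieties lift modulo $p^2$ \cite{Yob19}, and their de Rham complexes decompose by a theorem of Petrov \cite{Pet25}. Although quasi-$F$-splitting does not pass to general fibres, both consequences do.

\begin{theo}\label{C}
In the setting of Theorem \ref{A}, let $p$ be arbitrary and assume that $V$ is smooth and projective. Then the following hold.
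\begin{enumerate}
\item $V$ lifts to $W_2(k)$, and its Hodge to de Rham spectral sequence degenerates at $E_1$.
\item $H^j(V,\Omega^i_V\otimes L^{-1})=0$ for every ample invertible sheaf $L$ and $i+j<\dim V$.
\item If $V$ is Fano, then $V$ lifts to $W(k)$.
\end{enumerate}
\end{theo}

Homogeneous spaces with non-reduced stabilisers are a standard source of fibrations with non-reduced fibres. Lauritzen \cite{Lau93} studied when they are $F$-split. We obtain the following answer for quasi-$F$-splitting.

\begin{theo}\label{D}
Let $G$ be a simple simply connected algebraic group over an algebraically closed field of characteristic $p>3$, and let $P\subset G$ be a parabolic subgroup scheme. Then $G/P$ is quasi-$F$-split if and only if $P=G_mP_{\mathrm{red}}$ for some $m\geq 0$, where $G_m$ is the $m$-th Frobenius kernel. In this case, $G/P$ is a flag variety in the usual sense.
\end{theo}

\subsection{Strategy of the proof of Theorem \ref{A}}

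Let $K$ be the function field of $Y$. The proof has three steps.

(A) The kernel of $W_n\MO_X/p\to\MO_X$ has square zero for every $n$. We retain only this fact, and call a scheme \emph{first-order $F$-split} if its Frobenius splits on some square-zero thickening. Unlike quasi-$F$-splitting, this property passes from $X_K$ to $X_{\Kb}$ (Proposition \ref{p-bc}).

(B) Let $S/I$ be a first-order $F$-split complete intersection of codimension $c$ in a regular local ring $(S,\n)$. Then $I^{c(p-1)-1}\not\subset\n^{[p]}$ (Proposition \ref{p-Fedder}). Thus we lose only one factor of $I$ compared with Fedder's criterion.

(C) Suppose that $S/I$ is a local ring of $X_{\Kb}$, minimally embedded and lying over a regular point of $X_K$ of codimension $\delta$. Then, modulo $\n^{[p]}$, the ideal $I$ is contained in the square of an ideal with at most $\delta$ generators (Lemma \ref{l-key}). Comparing degrees with (B), we get
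\[
(2c-\delta)(p-1)\leq 2.
\]
This settles $\delta=0$ and $\delta=1$. For $\delta=2$, we repeat the comparison with the weights of a cusp.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item All schemes are $\F_p$-schemes, except for lifts to Witt vectors, and $F$ denotes the absolute Frobenius morphism. A field $K$ is \emph{$F$-finite} if $[K:K^p]<\infty$. We write $\Kb$ for its algebraic closure.
\item A \emph{variety} over a field is an integral separated scheme of finite type. A \emph{general fibre} is the fibre over any closed point of a suitable dense open subset of the base.
\item For an ideal $J$, we denote by $J^{[p]}$ the ideal generated by the $p$-th powers of its elements. It is stable under every derivation.
\item Assume $p>2$. A two-dimensional normal local ring of a variety is a \emph{rational double point of type $A$} if it is of the form $S/(f)$, where $(S,\n)$ is a regular local ring of dimension three, $f\in\n^2$, and the image of $f$ in $\n^2/\n^3$ is a quadratic form of rank at least two. The completion of its strict henselisation is then isomorphic to $\kappa[[u,v,z]]/(uv-z^m)$ for a field $\kappa$ and some $m\geq2$.
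\end{enumerate}

\subsection{Quasi-$F$-splitting}

A \emph{square-zero thickening} of a scheme $X$ is a closed immersion $X\subset X'$ of $\F_p$-schemes whose ideal sheaf $\mathcal N$ satisfies $\mathcal N^2=0$. Since $\mathcal N^p=0$, we have a well-defined ring homomorphism
\[
\Phi_{X'}\colon \MO_X\to F_*\MO_{X'},\qquad a\mapsto \widetilde a^{\,p},
\]
where $\widetilde a$ is any local lift of $a$. We regard $F_*\MO_{X'}$ as an $\MO_X$-module via $\Phi_{X'}$.

Let $W_n\MO_X$ be the sheaf of Witt vectors of length $n$, with Verschiebung $\mathsf V$ and Teichm\"uller map $a\mapsto[a]$. By the identity
\[
\mathsf V(a)\mathsf V(b)=p\mathsf V(ab),
\]
the scheme $(X,W_n\MO_X/p)$ is a square-zero thickening of $X$. We use the following form of Yobuko's definition (see \cite{Yob19}, \cite[Section 2]{KTT22}).

\begin{dfn}
We say that $X$ is \emph{$n$-quasi-$F$-split} if
\[
\MO_X\to F_*(W_n\MO_X/p),\qquad a\mapsto [a]^p
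\]
has an $\MO_X$-linear retraction. We say that $X$ is \emph{quasi-$F$-split} if this holds for some $n\geq1$.
\end{dfn}

This property is preserved by localisation. In particular, it passes to the generic fibre of a morphism.

\subsection{Ideals stable under derivations}

We recall a standard special case of Cartier descent.

\begin{lem}\label{l-stable}
Let $(T,\mathfrak m)$ be a local ring of a smooth scheme over a perfect field. Let $J\subset\mathfrak m$ be an ideal which is stable under every derivation of $T$. Then $J\subset\mathfrak m^{[p]}$.
\end{lem}

\begin{proof}
Take \'etale coordinates $w_1,\dots,w_n$, and let $\partial_1,\dots,\partial_n$ be the dual derivations. We can write $g\in J$ as $g=\sum_\beta g_\beta^pw^\beta$, where $g_\beta\in T$ and $0\leq\beta_i<p$. If $\beta$ is maximal among the indices with $g_\beta\neq0$, then $\partial^\beta g=\beta!\,g_\beta^p$, and hence $g_\beta^p\in J$. Subtracting $g_\beta^pw^\beta$ and repeating, we get $g_\beta^p\in J$ for every $\beta$. Thus $g_\beta\in\mathfrak m$ for every $\beta$.
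\end{proof}

\section{First-order $F$-splitting}

\begin{dfn}
We say that a scheme $X$ is \emph{first-order $F$-split} if there exists a square-zero thickening $X\subset X'$ such that $\Phi_{X'}\colon\MO_X\to F_*\MO_{X'}$ has an $\MO_X$-linear retraction.
\end{dfn}

By definition, a quasi-$F$-split scheme is first-order $F$-split.

\subsection{Base change}

The duality argument below is the one used for $F$-splittings in \cite[Section 2]{GLP15}. It applies here because the base change of a square-zero thickening is again a square-zero thickening, even though it is no longer given by Witt vectors.

\begin{prop}\label{p-bc}
The following hold.
\begin{enumerate}
\item Let $X$ be a quasi-$F$-split variety over an $F$-finite field $K$ such that $H^0(X,\MO_X)=K$. Then $X_{\Kb}$ is first-order $F$-split.
\item In the setting of Theorem \ref{A}, a general fibre of $\pi$ is first-order $F$-split.
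\end{enumerate}
\end{prop}

\begin{proof}
Let us show (1). Take $n$ such that $X$ is $n$-quasi-$F$-split. Set $X':=(X,W_n\MO_X/p)$ and let $\sigma\colon F_*\MO_{X'}\to\MO_X$ be a retraction of $\Phi_{X'}$.

Since $K$ is formally smooth over $\F_p$, the square-zero extension $W_n(K)/p\to K$ has a ring-theoretic section. This makes $X'$ a $K$-scheme, and $X\subset X'$ a closed immersion over $K$. Set $\mathcal A:=\MO_X\otimes_KF_*K$. We obtain a ring homomorphism
\begin{equation}\label{e-rel}
\mathcal A\to F_*\MO_{X'},\qquad a\otimes\lambda\mapsto\lambda\,\widetilde a^{\,p}.
\end{equation}
We now show that it has an $\mathcal A$-linear retraction. Consider the $\mathcal A$-linear map
\[
\psi\colon F_*\MO_{X'}\to \mathcal{H}om_K(F_*K,\MO_X),\qquad b\mapsto(\lambda\mapsto\sigma(\lambda b)).
\]
As $K$ is $F$-finite, $\Hom_K(F_*K,K)$ is a one-dimensional vector space over $F_*K$. Hence the target of $\psi$ is isomorphic to $\mathcal A$ as an $\mathcal A$-module, and we identify the two. By $\sigma(1)=1$, the section $\psi(1)$ is nonzero. It belongs to
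\[
H^0(X,\mathcal A)=H^0(X,\MO_X)\otimes_KF_*K=F_*K,
\]
which is a field. Therefore, $\psi(1)^{-1}\psi$ is a retraction of \eqref{e-rel}.

Apply $(-)\otimes_{F_*K}F_*\Kb$ to \eqref{e-rel}. Since $\Kb\to F_*\Kb$ is an isomorphism, the result is
\[
\Phi_{X'_{\Kb}}\colon\MO_{X_{\Kb}}\to F_*\MO_{X'_{\Kb}},
\]
which therefore has a retraction. As $X_{\Kb}\subset X'_{\Kb}$ is a square-zero thickening, (1) holds.

Let us show (2). Apply the above argument to the generic fibre of $\pi$. By $F$-finiteness, the thickening $X'$ is of finite type over $K=K(Y)$. After replacing $Y$ by a small affine open subset $\Spec B$, it extends to a square-zero thickening $X\subset\mathcal X'$ of finite type over $B$. Then \eqref{e-rel} is the generic fibre of the homomorphism of coherent sheaves
\[
\MO_X\otimes_BF_*B\to F_*\MO_{\mathcal X'}.
\]
After shrinking $Y$ again, this has an $(\MO_X\otimes_BF_*B)$-linear retraction. For a closed point $y$, we apply $(-)\otimes_{F_*B}F_*k(y)$ and conclude as before, because $k(y)=k$ is perfect.
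\end{proof}

\subsection{A Fedder type condition}

For hypersurfaces, the condition below reads $f^{p-2}\notin\n^{[p]}$. It was found in \cite{KTY22} as a necessary condition for quasi-$F$-splitting. We need it for first-order $F$-splitting.

\begin{prop}\label{p-Fedder}
Let $V$ be a first-order $F$-split scheme of finite type over a perfect field, and take a point $x\in V$. Assume that $\MO_{V,x}=S/I$, where $(S,\n)$ is a local ring of a smooth scheme and $I$ is generated by a regular sequence $f_1,\dots,f_c\in\n$ with $c\geq1$. Then
\[
I^{c(p-1)-1}\not\subset\n^{[p]}.
\]
\end{prop}

\begin{proof}
Take a square-zero thickening $V\subset V'$ and a retraction $\sigma$ of $\Phi_{V'}$. Since $S$ is formally smooth over $\F_p$, the surjection $S\to\MO_{V,x}$ lifts to a ring homomorphism $\rho\colon S\to\MO_{V',x}$. We have $\rho(I^2)=0$. The composition $\sigma\rho\colon F_*S\to S/I$ is $S$-linear and sends $1$ to $1$. As $F_*S$ is a free $S$-module, it lifts to an $S$-linear map $\varphi\colon F_*S\to S$. By construction,
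\[
\varphi(F_*I^2)\subset I\qquad\text{and}\qquad\varphi(F_*S)\not\subset\n.
\]

Recall from \cite[Lemma 1.6]{Fed83} that $\Hom_S(F_*S,S)$ is generated over $F_*S$ by a single map $\Tr$, and that for ideals $J,J'$ and $u\in S$, we have $\Tr(F_*(uJ))\subset J'$ if and only if $uJ\subset J'^{[p]}$. Writing $\varphi=\Tr(u\,\cdot\,)$, we get
\[
u\in(I^{[p]}:I^2)\qquad\text{and}\qquad u\notin\n^{[p]}.
\]
It is enough to show that
\[
(I^{[p]}:I^2)=I^{[p]}+I^{c(p-1)-1}.
\]
The homomorphism $\F_p[T_1,\dots,T_c]_{(T_1,\dots,T_c)}\to S$, $T_i\mapsto f_i$ is flat. Hence we may check this equality for $I=(T_1,\dots,T_c)$ in the polynomial ring. A monomial $T^a$ with $0\leq a_i\leq p-1$ belongs to $(I^{[p]}:I^2)$ if and only if $\sum_i(p-1-a_i)\leq1$, as required.
\end{proof}

\subsection{The de Rham complex}

\begin{prop}\label{p-dR}
Let $V$ be a smooth first-order $F$-split variety over a perfect field. Then the natural morphism $\MO_V\to F_*\Omega_V^\bullet$ has a retraction in the derived category of $\MO_V$-modules.
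\end{prop}

\begin{proof}
Take a square-zero thickening $V\subset V'$ with ideal $\mathcal N$ and a retraction $\sigma$ of $\Phi_{V'}$. Since the base field is perfect, we may take all differentials over $\F_p$. As $V$ is formally smooth over $\F_p$, the conormal sequence
\[
0\to\mathcal N\to\Omega^1_{V'}|_V\to\Omega^1_V\to0
\]
is exact. Consider the following complexes of $\MO_V$-modules in degrees $0$ and $1$:
\[
C':=[F_*\MO_{V'}\xrightarrow{d}F_*(\Omega^1_{V'}|_V)],\qquad C:=[F_*\MO_V\xrightarrow{d}F_*\Omega^1_V].
\]
The kernel of the surjection $C'\to C$ is $[F_*\mathcal N\xrightarrow{\mathrm{id}}F_*\mathcal N]$, and hence $C'\to C$ is a quasi-isomorphism. We obtain a morphism
\[
F_*\Omega_V^\bullet\to C\xleftarrow{\ \simeq\ }C'\to F_*\MO_{V'}\xrightarrow{\sigma}\MO_V
\]
in the derived category. By $d(\widetilde a^{\,p})=0$, the map $\Phi_{V'}$ defines a morphism $\MO_V\to C'$ which lifts $\MO_V\to C$. Therefore, the composition with $\MO_V\to F_*\Omega^\bullet_V$ is $\sigma\circ\Phi_{V'}=\mathrm{id}$.
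\end{proof}

\section{Regular points over imperfect fields}\label{s-regular}

In this section, we describe the equations of the base change of a regular point modulo $\n^{[p]}$. No splitting is assumed. The principle that derivatives of the equations are defined over $K$, and that this restricts the geometric singularities, appears for instance in \cite{Sch08}.

\begin{nota}\label{n-local}
Let $X$ be a variety over a field $K$. Let $y\in X$ be a point such that $\MO_{X,y}$ is regular of dimension $\delta$ and $X$ is not smooth over $K$ at $y$.

\begin{enumerate}
\item Write $\MO_{X,y}=S_0/I_0$, where $(S_0,\n_0)$ is the local ring at $y$ of a smooth $K$-scheme $M$. For $g\in S_0$, let $dg(y)$ be the image of $dg$ in $\Omega^1_{S_0/K}\otimes\kappa(y)$. Note that $dg(y)=0$ if and only if $\partial g\in\n_0$ for every $\partial\in\Der_K(S_0)$.

\item If $g\in I_0$ and $dg(y)\neq0$, then we may replace $S_0$ by $S_0/(g)$. Hence we assume that $dg(y)=0$ for every $g\in I_0$.

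\item Since $S_0$ and $S_0/I_0$ are regular, $I_0$ is generated by a part $f_1,\dots,f_c$ of a regular system of parameters. We have $\dim S_0=c+\delta$. Moreover, $c\geq1$, because $X$ is not smooth at $y$.

\item Take $x_1,\dots,x_r\in\n_0$ such that $dx_1(y),\dots,dx_r(y)$ form a basis of the image of
\[
d\colon\n_0/\n_0^2\to\Omega^1_{S_0/K}\otimes\kappa(y).
\]
The kernel contains the linearly independent classes of $f_1,\dots,f_c$. Hence
\[
r\leq\delta.
\]
Take $\partial_1,\dots,\partial_r\in\Der_K(S_0)$ such that $\partial_ix_i=1$ and $\partial_ix_j=0$ for $i\neq j$.

\item Fix a point $\overline y\in X_{\Kb}$ over $y$, and let $(S,\n)$ be the local ring of $M_{\Kb}$ at $\overline y$. Then $S_0\to S$ is a flat local homomorphism and $\dim S=c+\delta$. We have $\MO_{X_{\Kb},\overline y}=S/I$, where $I:=I_0S$ is generated by the regular sequence $f_1,\dots,f_c$. Every $K$-derivation of $S_0$ extends to a $\Kb$-derivation of $S$. We set
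\[
\mathfrak x:=(x_1,\dots,x_r)S\qquad\text{and}\qquad\fa:=\mathfrak x+\n^{[p]}.
\]
\end{enumerate}
\end{nota}

\begin{lem}\label{l-key}
We use Notation \ref{n-local}. Then the following hold.
\begin{enumerate}
\item $\n_0\subset\fa$.
\item $I\subset\mathfrak x^2+\n^{[p]}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let us show (1). Set $T_0:=S_0/(x_1,\dots,x_r)$ and $T:=S/\mathfrak x$. These are local rings of smooth schemes over $K$ and $\Kb$, respectively. By the choice of the $x_i$, the differential of every element of $\n_0T_0$ vanishes in $\Omega^1_{T_0/K}\otimes\kappa(y)$. In other words, $\n_0T_0$ is stable under $\Der_K(T_0)$. Since
\[
\Der(T)=\Der_{\Kb}(T)=\Der_K(T_0)\otimes_{T_0}T,
\]
the proper ideal $\n_0T$ is stable under every derivation of $T$. By Lemma \ref{l-stable}, we get $\n_0T\subset\n^{[p]}T$. Thus (1) holds.

Let us show (2). Fix $f\in I_0$. By (1), we can write $f=\sum_ia_ix_i+h$ with $a_i\in S$ and $h\in\n^{[p]}$. Since $\n^{[p]}$ is stable under derivations, we have $\partial_if\equiv a_i \pmod{\fa}$. On the other hand, $df(y)=0$ and (1) imply $\partial_if\in\n_0\subset\fa$. Hence $a_i\in\fa$ for every $i$, and $f\in\mathfrak x^2+\n^{[p]}$.
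\end{proof}

\begin{lem}\label{l-cusp}
We use Notation \ref{n-local}. Assume that $p>2$, $c=1$, and $r=2$. Set $f:=f_1$. Then $f\in\n^2$, and one of the following holds.
\begin{enumerate}
\item[(i)] The image of $f$ in $\n^2/\n^3$ is a quadratic form of rank two.
\item[(ii)] $f\in(x_1^2,\ x_1x_2^2,\ x_2^3)+\n^{[p]}$ for a suitable choice of $x_1$ and $x_2$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{l-key}(2), we can write
\[
f\equiv a_{11}x_1^2+a_{12}x_1x_2+a_{22}x_2^2\pmod{\n^{[p]}}
\]
with $a_{ij}\in S$. For $\partial,\partial'\in\Der_K(S_0)$, it follows that
\begin{equation}\label{e-Hess}
\partial\partial'f\equiv2a_{11}\,\partial x_1\,\partial'x_1+a_{12}(\partial x_1\,\partial'x_2+\partial x_2\,\partial'x_1)+2a_{22}\,\partial x_2\,\partial'x_2\pmod{\fa}.
\end{equation}
By $df(y)=0$, the Hessian $H(\partial,\partial'):=\partial\partial'f \bmod \n_0$ is a symmetric bilinear form on $\Der_K(S_0)\otimes\kappa(y)$. By \eqref{e-Hess} and $\n\cap S_0=\n_0$, the common kernel of $dx_1(y)$ and $dx_2(y)$ is contained in the radical of $H$. In particular, $H$ has rank at most two.

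Assume that $H$ has rank two. Then $4a_{11}a_{22}-a_{12}^2\notin\n$. The elements $x_1$ and $x_2$ are linearly independent in $\n/\n^2$, as we see by applying $\partial_1$ and $\partial_2$. Since $\n^{[p]}\subset\n^3$, (i) holds.

Assume that $H$ has rank at most one. Then $H=\lambda\,\ell\otimes\ell$ for some $\lambda\in\kappa(y)$ and some nonzero $\kappa(y)$-linear combination $\ell$ of $dx_1(y)$ and $dx_2(y)$. Changing the choice of $x_1,x_2\in\n_0$ (and accordingly of $\partial_i$ and $a_{ij}$), we may assume that $\ell=dx_1(y)$. Then $\partial_1\partial_2f$ and $\partial_2^2f$ belong to $\n_0$, and hence to $\fa$ by Lemma \ref{l-key}(1). By \eqref{e-Hess}, we get $a_{12},a_{22}\in\fa$. Thus (ii) holds.
\end{proof}

\section{Proofs of the main theorems}

In this section, we prove Theorems \ref{A}, \ref{C}, and \ref{D}.

\begin{thm}\label{t-field}
Let $K$ be an $F$-finite field of characteristic $p>0$. Let $X$ be a normal quasi-$F$-split variety over $K$ such that $H^0(X,\MO_X)=K$. Then the following hold.
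\begin{enumerate}
\item If $p>2$, then $X$ is geometrically reduced.
\item If $p>3$, then $X$ is geometrically normal.
\item If $p>7$ and $X$ is regular in codimension two, then every singular point of $X_{\Kb}$ of codimension two is a rational double point of type $A$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $y\in X$ be a regular point of codimension $\delta$ at which $X$ is not smooth. We use Notation \ref{n-local}, and set $e:=c(p-1)-1$. By Propositions \ref{p-bc} and \ref{p-Fedder}, we have
\begin{equation}\label{e-not}
I^e\not\subset\n^{[p]}.
\end{equation}
By Lemma \ref{l-key}(2), we get $\mathfrak x^{2e}\not\subset\n^{[p]}$. Every monomial in $x_1,\dots,x_r$ of degree larger than $r(p-1)$ belongs to $\n^{[p]}$. Hence $2e\leq r(p-1)$, that is,
\begin{equation}\label{e-main}
(2c-r)(p-1)\leq2,\qquad\text{where }c\geq1\text{ and }r\leq\delta.
\end{equation}

If $\delta=0$, then \eqref{e-main} implies $p=2$. Hence $X$ is generically smooth when $p>2$. If $\delta\leq1$, then \eqref{e-main} implies $p\leq3$. Since $X$ is regular in codimension one, it is smooth in codimension one when $p>3$. As $X$ is normal, $X_{\Kb}$ satisfies Serre's condition $S_2$. Thus (1) and (2) hold.

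Let us show (3). Assume $\delta=2$ and $p>7$. Then \eqref{e-main} implies $2c\leq r\leq2$, and hence $c=1$ and $r=2$. By (2), it is enough to exclude case (ii) of Lemma \ref{l-cusp}. Suppose that (ii) holds, and assign the weights $3$ and $2$ to $x_1$ and $x_2$. Each of $x_1^2$, $x_1x_2^2$, and $x_2^3$ has weight at least $6$. Hence, modulo $\n^{[p]}$, the element $f^{p-2}$ lies in the ideal generated by the monomials $x_1^ix_2^j$ with $3i+2j\geq6(p-2)$. By \eqref{e-not}, one of these monomials satisfies $i,j\leq p-1$. Then
\[
6(p-2)\leq5(p-1),
\]
which contradicts $p>7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The function field $K$ of $Y$ is $F$-finite. The generic fibre $X_K$ is a normal quasi-$F$-split variety with $H^0(X_K,\MO_{X_K})=K$, and it is regular in codimension two if so is $X$. Hence Theorem \ref{t-field} applies to $X_K$. Geometric reducedness and geometric normality of fibres are constructible conditions on $Y$ \cite[9.7.7, 9.9.5]{EGA}. Thus (1) and (2) hold.

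For (3), let $Z\subset X$ be the set of points at which the geometric fibre is neither smooth nor a hypersurface singularity whose Hessian has rank at least two. It is defined by conditions on the ranks of $\Omega^1_{X/Y}$ and of the relative Hessian, and hence it is constructible. By Theorem \ref{t-field}(3), it has codimension at least three in the generic fibre. Then the same holds in a general fibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Propositions \ref{p-bc}(2) and \ref{p-dR}, the morphism $\MO_V\to F_*\Omega_V^\bullet$ has a retraction in the derived category. Ishizuka and Yoshikawa \cite[Theorem A]{IY26}, extending \cite{Pet25}, proved that this condition implies
\[
F_*\Omega_V^\bullet\simeq\bigoplus_i\Omega^i_V[-i],
\]
and, for projective $V$, the $E_1$-degeneration and Akizuki--Nakano vanishing. The decomposability of $\tau_{\leq1}F_*\Omega^\bullet_V$ is equivalent to the liftability of $V$ to $W_2(k)$ \cite[Section 3]{DI87}. Thus (1) and (2) hold.

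Assume that $V$ is Fano of dimension $n$. Then $H^2(V,T_V)$ is dual to $H^{n-2}(V,\Omega_V^1\otimes\omega_V)$, which vanishes by (2). Hence $V$ has a formal lift to $W(k)$. It is algebraisable, because its relative anti-canonical sheaf lifts the ample sheaf $\omega_V^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If $P=G_mP_{\mathrm{red}}$, then $G/P$ is a Frobenius twist of $G/P_{\mathrm{red}}$, which is $F$-split \cite{MR85}. Conversely, assume that $X:=G/P$ is quasi-$F$-split.

Fix a maximal torus and a Borel subgroup in $P$. For a simple root $\alpha$, let $P^\alpha$ be the standard maximal reduced parabolic subgroup which does not contain the root subgroup $U_{-\alpha}$. Since $p>3$, Wenzel's classification \cite{Wen93} states that every standard parabolic subgroup scheme can be written as
\[
P=\bigcap_{\alpha\in\Sigma}G_{m_\alpha}P^\alpha,\qquad m_\alpha\geq0,
\]
where $\Sigma$ is the set of simple roots with $P_{\mathrm{red}}\subset P^\alpha$. It is enough to show that the $m_\alpha$ are all equal. Suppose not. After dividing $G$ by a Frobenius kernel, we may assume that $m_\beta=0<m_\alpha$ for some $\alpha,\beta\in\Sigma$.

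We first show that $\pi\colon X\to Y:=G/G_{m_\alpha}P^\alpha$ satisfies $\pi_*\MO_X=\MO_Y$. Its Stein factorisation is $G$-equivariant, and hence is of the form $X\to G/Q\to Y$ with $P\subset Q\subset G_{m_\alpha}P^\alpha$ and $Q_{\mathrm{red}}=P^\alpha$. By the classification, $Q=G_mP^\alpha$ for some $m\leq m_\alpha$. Since $P$ contains the $m_\alpha$-th Frobenius kernel of $U_{-\alpha}$, we get $m=m_\alpha$, as required.

All the fibres of $\pi$ are isomorphic, and hence they are reduced by Theorem \ref{A}. In particular, the fibre $Z$ over the base point is the $P^\alpha$-orbit of the base point of $X$. As $G_1$ acts trivially on $Y$, the subscheme $Z$ is stable under $G_1$. Then so is its scheme-theoretic image under $X\to G/P^\beta$, which is the smooth closed orbit $P^\alpha/(P^\alpha\cap P^\beta)$. Since $\mathrm{Lie}(G_1)=\mathrm{Lie}(G)$ spans the tangent spaces of $G/P^\beta$, this orbit has dimension $\dim G/P^\beta$. Hence every root is a root of $P^\alpha$ or of $P^\beta$. This is absurd, because the lowest root is a root of neither.
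\end{proof}

\section{Examples}

In this section, we prove Theorem \ref{B}. We work over an algebraically closed field $k$ of characteristic $p>0$. All the examples come from the following partial converse of Proposition \ref{p-Fedder}. The retraction in its proof is an explicit instance of the Fedder type criterion of \cite{KTY22}.

\begin{prop}\label{p-example}
Take an integer $N>p$. Let $f\in k[z_4,\dots,z_N]$ be a homogeneous polynomial of degree $p$ such that
\[
f^{p-2}\notin(z_4^p,\dots,z_N^p).
\]
For $p=2$, we allow $f=0$ and set $f^0:=1$. Set
\[
X:=\{t_0f+t_1z_1^p+\dots+t_Nz_N^p=0\}\subset\P^N_t\times\P^{N-1}_z.
\]
Then the following hold.
\begin{enumerate}
\item $X$ is a smooth Fano variety and the first projection $\pi\colon X\to\P^N$ is a Mori fibre space.
\item A general fibre of $\pi$ is isomorphic to $\{z_1^p+f=0\}\subset\P^{N-1}$.
\item $X$ is $2$-quasi-$F$-split.
\end{enumerate}
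\end{prop}

\begin{proof}
The second projection makes $X$ a $\P^{N-1}$-bundle over $\P^{N-1}$. Hence $X$ is smooth of Picard number two. By adjunction, $\omega_X^{-1}\simeq\MO_X(N,N-p)$ is ample. As $N\geq3$, the exact sequence $0\to\MO(-1,-p)\to\MO\to\MO_X\to0$ gives $\pi_*\MO_X=\MO_{\P^N}$. Thus (1) holds. Over a closed point with $t_0t_1\neq0$, we may use $\sum_{i\geq1}(t_i/t_0)^{1/p}z_i$ as a coordinate in place of $z_1$. Thus (2) holds.

Let us show (3). Set $S:=k[t_0,\dots,t_N,z_1,\dots,z_N]$, let $h$ be the equation of $X$, and set $R:=S/(h)$. We write $w$ for the list of all the variables.

\medskip

\noindent\textbf{Step 1: Description of $W_2(R)/p$.}
By $W_2(k)/p=k$, there is a $k$-algebra homomorphism $s\colon S\to W_2(S)/p$ with $s(w_j)=[w_j]$. Since $pW_2(S)=\mathsf V(S^p)$, every element of $W_2(S)/p$ can be written as $s(a)+\mathsf V(b)$ for unique $a\in S$ and $b\in S/S^p$. The $S$-module structure of $F_*(W_2(S)/p)$ is given by
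\[
g\cdot(s(a)+\mathsf V(b))=s(g^pa)+\mathsf V(g^{p^2}b).
\]
If $g=\sum_ig_i$ is the decomposition of $g\in S$ into its terms, then
\[
[g]=s(g)+\mathsf V(\Delta(g)),\qquad\Delta(g):=\frac{(\sum_ig_i)^p-\sum_ig_i^p}{p},
\]
where the fraction is read as a polynomial in the $g_i$ with integer coefficients. The kernel of $W_2(S)\to W_2(R)$ consists of the elements $[hg]+\mathsf V(hg')$ with $g,g'\in S$. We have
\[
[hg]=[h][g]=s(hg)+\mathsf V(g^p\Delta(h)+h^p\Delta(g))
\]
in $W_2(S)/p$. Therefore, $W_2(R)/p$ is the quotient of $W_2(S)/p$ by the subgroup generated by
\begin{equation}\label{e-gens}
s(hg)+\mathsf V(g^p\Delta(h))\qquad\text{and}\qquad\mathsf V(hg)\qquad(g\in S).
\end{equation}

\medskip

\noindent\textbf{Step 2: A trace computation.}
Let $\Tr\colon S\to S$ be the additive map which sends $\lambda\prod_jw_j^{pb_j+p-1}$ to $\lambda^{1/p}\prod_jw_j^{b_j}$ for $\lambda\in k$, and kills all the other terms. It satisfies $\Tr(g^pa)=g\Tr(a)$. Set
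\[
(\alpha_0,\dots,\alpha_N):=(0,p-1,p-1,1,0,\dots,0),\qquad
\mu:=\prod_{i=0}^Nt_i^{p-1-\alpha_i}\prod_{j=1}^Nz_j^{p-1}.
\]
We claim that
\begin{equation}\label{e-trace}
\Tr(\mu h^{p-1})=0\qquad\text{and}\qquad\Tr(\mu h^{p-1}\Delta(h))=z_1^{p-1}z_2^{p-1}z_3=:\theta.
\end{equation}
A term of a polynomial $g$ contributes to $\Tr(\mu g)$ only if it is divisible by $t^\alpha$, which has degree $2p-1$. Since $h^{p-1}$ has degree $p-1$ in $t$, the first equality holds.

Since $h^{p-1}\Delta(h)$ has degree $2p-1$ in $t$, only its coefficient of $t^\alpha$ contributes to the second one. To compute this coefficient, we may set $t_i=0$ for $i\notin\{1,2,3\}$. For $u_i:=t_iz_i^p$, the polynomial $h^{p-1}\Delta(h)$ then becomes
\[
\frac{(u_1+u_2+u_3)^{2p-1}-(u_1+u_2+u_3)^{p-1}(u_1^p+u_2^p+u_3^p)}{p}.
\]
The coefficient of $u_1^{p-1}u_2^{p-1}u_3=t^\alpha\theta^p$ is
\[
\frac{(2p-1)!}{p\,((p-1)!)^2}=\frac{(p+1)(p+2)\cdots(2p-1)}{(p-1)!}\equiv1\pmod p.
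\]
This completes the proof of \eqref{e-trace}.

\medskip

\noindent\textbf{Step 3: Construction of a retraction.}
Modulo the $p$-th powers of the variables, we have $h^{p-2}\theta\equiv t_0^{p-2}f^{p-2}\theta$. This is nonzero by assumption, because $f$ does not involve $z_1,z_2,z_3$. Hence there is a scalar multiple $\nu$ of a monomial such that $\prod_jw_j^{p-1}$ has coefficient $1$ in $\nu h^{p-2}\theta$. As $\nu h^{p-2}\theta$ is homogeneous, we get $\Tr(\nu h^{p-2}\theta)=1$. Define $\sigma\colon F_*(W_2(S)/p)\to S$ by
\[
\sigma(s(a)+\mathsf V(b)):=\Tr(\nu h^{p-2}\theta a)-\Tr\bigl(\nu\Tr(\mu h^{p^2-1}b)\bigr).
\]
Note that
\[
\Tr(\mu h^{p^2-1}b)=h^{p-1}\Tr(\mu h^{p-1}b).
\]
By \eqref{e-trace}, this vanishes for $b\in S^p$. Hence $\sigma$ is well defined. It is $S$-linear and $\sigma(1)=1$. Again by \eqref{e-trace}, its values on the elements \eqref{e-gens} are
\begin{align*}
\sigma\bigl(s(hg)+\mathsf V(g^p\Delta(h))\bigr)&=\Tr(\nu h^{p-1}\theta g)-\Tr(\nu h^{p-1}g\theta)=0,\\
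\sigma(\mathsf V(hg))&=-h\Tr(\nu\Tr(\mu g))\in(h).
\end{align*}
Therefore, $\sigma$ induces a retraction of $R\to F_*(W_2(R)/p)$.

Let $U\subset\Spec R$ be the open subset where $t\neq0$ and $z\neq0$. The projection $q\colon U\to X$ is a torsor under a two-dimensional split torus, and hence $\MO_X$ is a direct summand of $q_*\MO_U$. The composition
\[
F_*(W_2\MO_X/p)\to q_*F_*(W_2\MO_U/p)\xrightarrow{\sigma}q_*\MO_U\to\MO_X
\]
is $\MO_X$-linear and sends $1$ to $1$. Thus (3) holds.
\end{proof}

We shall use the following standard computation of discrepancies.

\begin{lem}\label{l-nonlc}
Let $B$ be a smooth $k$-algebra. Let $g\in B[y_0,\dots,y_n]$ be a weighted homogeneous polynomial of degree $d$ for positive weights $a_0,\dots,a_n$ with $\gcd(a_0,\dots,a_n)=1$. Assume that $R:=B[y_0,\dots,y_n]/(g)$ is a normal domain in which every $y_i$ is nonzero. If $\sum_ia_i<d$, then $\Spec R$ is not log canonical at the generic point of $\{y_0=\dots=y_n=0\}$.
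\end{lem}

\begin{proof}
We may assume that $\omega_B$ is trivial. By adjunction, $\omega_R$ has a homogeneous generator of degree $e:=\sum_ia_i-d$. The fraction field of $R$ is $L(v)$, where $L$ is the subfield of degree zero and $v$ has degree one. Hence the generator is $v^e\frac{dv}{v}\wedge\eta$ for a nonzero top form $\eta$ of $L/k$. The $v$-adic valuation is divisorial, with centre $\{y_0=\dots=y_n=0\}$ and log discrepancy $e<0$.
\end{proof}

In the following examples, $y_i$ and $v_i$ denote distinct variables among $z_4,\dots,z_N$, where $N$ is sufficiently large. We write $x:=z_1$, and $V$ for a general fibre of $\pi$.

\begin{example}[Arbitrary $p$]\label{e-all}
Set
\[
f:=v_1(y_1^{p-1}+\dots+y_{p-2}^{p-1}).
\]
Then $f^{p-2}$ contains the term $(p-2)!\,v_1^{p-2}(y_1\cdots y_{p-2})^{p-1}$, and hence Proposition \ref{p-example} is applicable.
\begin{enumerate}
\item If $p=2$, then $V=\{x^2=0\}$ is not reduced.
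\item If $p=3$, then $V=\{x^3+v_1y_1^2=0\}$ is singular along its divisor $\{x=y_1=0\}$. Hence $V$ is not normal.
\item If $p\geq5$, then $V$ is normal by Theorem \ref{A}. On the chart $v_1=1$, assign the weight $p-1$ to $x$ and the weight $p$ to each $y_i$. The equation has degree $p^2-p$, whereas the sum of the weights is $p^2-p-1$. By Lemma \ref{l-nonlc}, $V$ is not log canonical.
\end{enumerate}
\end{example}

\begin{example}[$p=5$ and $p=7$]\label{e-57}
Assume $p\in\{5,7\}$ and set
\[
f:=y_1^2\,v_1\cdots v_{p-2}+y_2^3\,v_1\cdots v_{p-3}.
\]
Consider the term of $f^{p-2}$ obtained by taking the first summand $(p-1)/2$ times and the second one $(p-3)/2$ times. Its coefficient is nonzero. The exponent of $y_1$ is $p-1$, that of $y_2$ is $3(p-3)/2\leq p-1$, and that of each $v_i$ is at most $p-2$. Hence Proposition \ref{p-example} is applicable.

The subvariety $\{x=y_1=y_2=0\}$ has codimension two in the normal variety $V$. Around its generic point, $V$ is defined by $x^p+ay_1^2+by_2^3=0$, where $a$ and $b$ are invertible monomials in the $v_i$. The quadratic part has rank one, and hence this singularity is not of type $A$. If $p=7$, then assign the weights $6,21,14$ to $x,y_1,y_2$. By $6+21+14<42$ and Lemma \ref{l-nonlc}, the singularity is not log canonical.
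\end{example}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{p-example} to Examples \ref{e-all} and \ref{e-57}.
\end{proof}

\begin{rem}
The bounds $2,3,7$ in Theorem \ref{A} are the first three terms of Sylvester's sequence, and the next term also gives an example. Assume $p=43$, and homogenise $y_1^2+y_2^3+y_3^7$ by squarefree monomials in the $v_i$ as in Example \ref{e-57}. By $21+14+6=p-2$, Proposition \ref{p-example} is applicable. The general fibres are not log canonical in codimension three, because $\frac12+\frac13+\frac17+\frac1{43}<1$. For $\delta\geq3$, we do not know whether the general fibres of a smooth quasi-$F$-split variety are canonical in codimension $\delta$ once $p$ exceeds a bound depending only on $\delta$.
\end{rem}

\end{document}
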